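\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\mm}{{\tt m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\overset{\mmp}{\to}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title[Poisson statistics for iterated perturbed random walks]{Renewal theory for iterated perturbed random walks: Poisson statistics of births and an arithmetic phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

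\begin{abstract}
Consider a general branching process whose individuals reproduce at the points of a perturbed random walk. The existing renewal theory for this model counts the births of the $j$th generation. We describe how these births are arranged. Assume a finite mean and two Fourier conditions which admit singular distributions, and let $j=j(t)\geq 2$. We prove that the $j$th generation birth times, seen from time $t$ in units of their mean spacing, converge to a homogeneous Poisson process if, and only if, the height of the tree exceeds $j$ by a diverging amount. This gives the limit laws of the overshoot, the undershoot and the spacings in the early, intermediate and late generations. The part concerning late generations is proved for general branching random walks. Without regularity there is a phase transition. For an iterated standard random walk whose steps have all moments, a fixed generation $j$ is Poissonian exactly when Blackwell's theorem holds for intervals of length $t^{1-j}$, and the threshold is given by a Diophantine exponent. For a generic step distribution with $r$ atoms the condition is $2j\leq r$.
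\end{abstract}

\keywords{Blackwell's theorem, branching random walk, general branching process, overshoot, perturbed random walk, Poisson process}
\subjclass[2020]{Primary: 60K05, 60J80; secondary: 60G55}

\maketitle
\tableofcontents

\section{Introduction}

Classical renewal theory answers two kinds of questions about a random walk with positive steps. The elementary renewal theorem and Blackwell's theorem say \emph{how many} points of the walk fall into a distant interval. The limit theorems for the overshoot and the undershoot say \emph{where} they fall: seen from a large time, the walk looks like a stationary renewal process. Bohun, Iksanov, Marynych and Rashytov \cite{BIMR} began to build a parallel theory for the birth times in the $j$th generation of a general (Crump--Mode--Jagers) branching process, and treated questions of the first kind. This paper answers the question of the second kind.

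Here is the model. Let $(\xi_k,\eta_k)_{k\in\mn}$ be independent copies of a vector $(\xi,\eta)$ whose components are positive and may depend on each other. Put $S_0:=0$, $S_k:=\xi_1+\cdots+\xi_k$ and
$$
T_k:=S_{k-1}+\eta_k,\quad k\in\mn .
$$
The sequence $(T_k)$ is a \emph{perturbed random walk}. A population starts from an ancestor born at time $0$, and the ages at which the individuals bear children are given by independent copies of $(T_k)$. Write $|u|$ for the generation of an individual $u$ and $T(u)$ for her birth time. The point processes
$$
N_j:=\sum_{|u|=j}\delta_{T(u)},\quad j\in\mn,
$$
form an \emph{iterated perturbed random walk}, or an \emph{iterated standard random walk} if $\eta=\xi$. The mean measure $V_j:=\me N_j$ is the $j$th convolution power of $V:=V_1$. We abbreviate $N_j((-\infty,t])$ to $N_j(t)$, and similarly for other measures. Following \cite{BIMR}, a generation $j=j(t)$ is \emph{early} if $j$ is fixed, \emph{intermediate} if $j\to\infty$ and $j=o(t)$, and \emph{late} if $j$ is of order $t$.

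Much is known about the number of births. Renewal theorems for $V_j$ were proved in \cite{IRS} for fixed $j$ and in \cite{BIMR} for $j=o(t^{2/3})$. Saddle point asymptotics of $V_j(t)$ in wider ranges are given in \cite{BIM}. The fluctuations of $N_j(t)$ are studied in \cite{IK,IMR,IMS}. Late generations are covered by Biggins' local limit theorems \cite{B79,B92}, and near-critical levels are investigated in \cite{Pain} and, for branching Brownian motion, in \cite{Flath}. These results do not resolve single births, because for $j\geq2$ a unit interval contains a diverging number of them. Single births are understood at the two ends of the tree. The first generation is the subject of classical renewal theory. In the last few generations the limit is a randomly shifted decorated Poisson process \cite{Aid,Mad}, in which relatives form clusters. We treat the generations in between, and our findings are three-fold.

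\begin{enumerate}[leftmargin=*]
\item[1)] Under weak regularity assumptions the births are locally Poissonian in \emph{every} generation other than the first and the last few, and the latter exception cannot be narrowed (Theorem \ref{thm:main}). Thus the overshoot and the undershoot are asymptotically independent and exponential. No moment of $\eta$ and only the first moment of $\xi$ are required.

\item[2)] In the late generations this does not depend on the renewal structure. It holds for branching random walks with general reproduction, at any diverging distance from the tip, however slow the divergence (Theorem \ref{thm:brw}).

\item[3)] The nonlattice assumption, which suffices in the classical theory, is no longer enough. For iterated standard random walks we find a necessary and sufficient condition for an early generation to be Poissonian, and locate the critical generation (Theorem \ref{thm:arith}). For example, if $\xi$ is uniform on $\{1,\sqrt2,\sqrt3,\sqrt5\}$, then the second generation is Poissonian and the third is not.
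\end{enumerate}

The closest earlier result known to us is due to H\"arnqvist \cite{Har}. He proved a Poisson limit for the superposed life events of a whole supercritical population, without separating the generations. Poisson statistics of energy levels in disordered systems were conjectured by Bauke and Mertens \cite{BM} and studied by Bovier and Kurkova \cite{BK1,BK2}; the paper \cite{BK2} treats Gaussian trees of fixed depth. As usual in such problems, our Poisson limits come from the superposition principle of Grigelionis \cite{Gri}. The work lies in checking its hypotheses. A random intensity must be shown to be flat on intervals which may be exponentially short, although no density is assumed. Near the tip, moreover, the typical number of births is much smaller than its mean. We use exponential tilting as in \cite{B79,BIM}, Stone's Fourier method \cite{Stone}, and barriers borrowed from A\"id\'ekon and Shi \cite{AS} and Mallein \cite{Mal}. Diophantine conditions of the type used in Theorem \ref{thm:arith} appear in the remainder estimates of Carlsson \cite{Carl} and Boyer \cite{Boyer}. A related threshold for Edgeworth expansions of sums with finitely many atoms was found by Dolgopyat and Fernando \cite{DF}.

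Section \ref{sec:results} contains the results, followed by the known facts on which we rely. Proofs are in Section \ref{sec:proofs}. Estimates for an auxiliary random walk are deferred to the appendix.

\section{Results}\label{sec:results}

\subsection{Assumptions and the range of generations}

For a measure $\rho$ put $\hat\rho(p):=\int e^{-px}\rho(\dd x)$. Let $F$ and $G$ be the distributions of $\xi$ and $\eta$, let $U:=\sum_{n\geq0}F^{\ast n}$, $N:=N_1$ and $\mm:=\me\xi$. Then $\hat U=1/(1-\hat F)$ and $\hat V=\hat G\hat U$. We use two conditions on a distribution with characteristic function $\varphi$:
\begin{itemize}
\item[(C)] $\limsup_{|z|\to\infty}|\varphi(z)|<1$;
\item[(S)] for all $\eps,a>0$, the set $\{z\in[-L,L]:|\varphi(z)|>\eps\}$ has Lebesgue measure $O(L^a)$ as $L\to\infty$.
\end{itemize}
The first is Cram\'er's condition, and the second says that large values of $|\varphi|$ are sparse. Both hold if $\varphi$ vanishes at infinity, hence for every absolutely continuous distribution. They also hold for the Cantor distribution; for (S), see \cite{Tsu}. By Wiener's theorem, (S) excludes atoms.

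Put
$$
\kappa(s):=\log\hat V(s),\qquad d(s):=\kappa(s)-s\kappa'(s),\qquad \mu_s(\dd x):=e^{-sx-\kappa(s)}V(\dd x).
$$
The distribution $\mu_s$ has mean $-\kappa'(s)$, which decreases from $\infty$ to $x_0:=\operatorname{ess\,inf}\eta$ as $s$ runs through $(0,\infty)$. The function $d$ is strictly decreasing and $d(0+)=\infty$. Convexity gives $d(\infty)\leq\kappa(r)+rx_0$ for all $r>0$, so that $d(\infty)=-\infty$ if $G$ has no atoms. In that case $d$ has a unique zero $\theta_\ast$, and we put $\gamma:=-\kappa'(\theta_\ast)$. The height $H(t):=\inf\{j:N_j(t)=0\}$ satisfies $H(t)/t\to1/\gamma$ a.s.\ \cite[Proposition 2.1]{BIMR}. Our range of generations is
\begin{equation}\label{eq:range}
t-\gamma j-\frac{3}{2\theta_\ast}\log j~\to~\infty,\quad t\to\infty .
\end{equation}
By \eqref{eq:aid} below, this is equivalent to $H(t)-j\to\infty$ in probability.

\subsection{Poisson limit, overshoot, undershoot and spacings}

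For $t>\gamma j$ define $\theta=\theta(j,t)\in(0,\theta_\ast)$ by $-\kappa'(\theta)=t/j$, and put
\begin{equation}\label{eq:Lambda}
\Lambda_j(t):=\frac{\theta}{1-e^{-\theta}}\,\big(N_j(t)-N_j(t-1)\big).
\end{equation}
This is the observed birth rate, corrected for its exponential growth over the last unit of time. We write $\Pi$ for a Poisson process of unit intensity on $\mr$ and $\Rightarrow$ for convergence in distribution; point measures carry the vague topology.

\begin{thm}\label{thm:main}
Assume that $\mm<\infty$, that $F$ satisfies {\rm(C)} and that $G$ satisfies {\rm(S)}. Let $j=j(t)\geq2$ be any integer-valued function.

\noindent{\rm(a)} If \eqref{eq:range} holds, then $\Lambda_j(t)\to\infty$ in probability and
\begin{equation}\label{eq:poisson}
\sum_{|u|=j}\delta_{\Lambda_j(t)(T(u)-t)}~\Rightarrow~\Pi,\quad t\to\infty .
\end{equation}
If $j=o(t)$, then $\Lambda_j(t)$ may be replaced by $V_j(t)-V_j(t-1)$.

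\noindent{\rm(b)} If \eqref{eq:range} fails, then \eqref{eq:poisson} fails for every positive normalization, random or not.
\end{thm}

The theorem covers stick-breaking, $(\xi,\eta)=(|\log W|,|\log(1-W)|)$, whenever $W\in(0,1)$ has a density and $\me|\log W|<\infty$. For uniform $W$ we have $\theta=j/t$, $\theta_\ast=e$ and $\gamma=1/e$.

\begin{cor}\label{cor:spacings}
In the setting of Theorem \ref{thm:main}(a), let $x_1\leq\cdots\leq x_n$ be the $j$th generation birth times in $(t-1,t]$, and let $x_{n+1}$ be the next one. Then
$$
\Lambda_j(t)\,(t-x_n,\;x_{n+1}-t)~\Rightarrow~(E_1,E_2),
$$
where $E_1$ and $E_2$ are independent standard exponential variables. Furthermore, for each $h>0$,
$$
\frac1n\,\#\Big\{i\leq n:\ \Lambda_j(t)\int_{x_i}^{x_{i+1}}e^{\theta(x-t)}\dd x\leq h\Big\}~\tp~1-e^{-h}.
$$
\end{cor}

\subsection{Late generations of a general branching random walk}

In the next result $N=\sum_a\delta_{T_a}$ is an arbitrary point process on $\mr$. The notation $T(u)$, $N_j$, $V_j$, $\kappa$, $d$ and $\mu_s$ keeps its meaning.

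\begin{thm}\label{thm:brw}
Assume that $N$ is a.s.\ simple and nonempty and that $\mmp\{N(\mr)\geq2\}>0$. Let $\vartheta\in\mr$ be such that $\me\hat N(s)^2<\infty$ for all $s$ near $\vartheta$ and $\mu_\vartheta$ satisfies {\rm(C)} and {\rm(S)}. Suppose that
$$
j\to\infty,\qquad t/j\to-\kappa'(\vartheta),\qquad \omega:=\vartheta t+j\kappa(\vartheta)-\tfrac32\log j\to\infty .
$$
Define $\Lambda_j(t)$ by \eqref{eq:Lambda} with $\vartheta$ in place of $\theta$, the fraction being $1$ if $\vartheta=0$. Then $\Lambda_j(t)\to\infty$ in probability and the point processes in \eqref{eq:poisson} converge to $\Pi$.
\end{thm}

The condition $\omega\to\infty$ is automatic if $d(\vartheta)>0$. If $d(\vartheta)=0$, then $\omega/|\vartheta|$ is the distance from $t$ to the typical position of the extreme particle. For $\omega=O(\sqrt j)$ the proof shows that $\Lambda_j(t)$ is of order $\omega e^\omega$, so the number of particles per unit length may diverge arbitrarily slowly.

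\subsection{An arithmetic phase transition}

We now drop (C) and (S) and consider iterated standard random walks. Put
$$
\beta:=\limsup_{z\to\infty}\frac{-\log|1-\me e^{\ii z\xi}|}{\log z}\in[0,\infty].
$$

\begin{thm}\label{thm:arith}
Assume that $\eta=\xi$ and that all moments of $\xi$ are finite. Fix $j\geq2$ and put $\lambda(t):=t^{j-1}/((j-1)!\,\mm^j)$. The following statements are equivalent:
\begin{itemize}
\item[(P)] $\sum_{|u|=j}\delta_{\lambda(t)(T(u)-t)}\Rightarrow\Pi$ as $t\to\infty$;
\item[(B)] for each $h>0$, $U(t+ht^{1-j})-U(t)\sim \mm^{-1}ht^{1-j}$ as $t\to\infty$.
\end{itemize}
They hold if $(j-1)\beta<1$. They fail if $\liminf_{z\to\infty}z^{1/(j-1)}|1-\me e^{\ii z\xi}|<\infty$, in particular if $(j-1)\beta>1$.
\end{thm}

The critical generation is therefore $1+1/\beta$. For generic distributions with finite support every fixed generation is decided, including the critical one.

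\begin{cor}\label{cor:atoms}
Let $\eta=\xi$ take exactly $r\geq2$ values $a_1,\ldots,a_r$, and let $j\geq2$. If $2j>r$, then {\rm(P)} fails. If $2j\leq r$, then {\rm(P)} holds for Lebesgue almost all $(a_1,\ldots,a_r)$, and also whenever $a_1,\ldots,a_r$ are algebraic and linearly independent over $\mathbb{Q}$.
\end{cor}

Heuristically, the births up to time $t$, whose number is of order $t^j$, have to share a set of typical positions whose size is of order $t^{(r+1)/2}$. We do not identify the limit points when (P) fails, and we do not claim that (C) and (S) are necessary in Theorem \ref{thm:main}.

\subsection{Previously known results used in the proofs}

Apart from textbook facts and Schmidt's theorem, which is quoted where it is needed, we use the following four results.

\smallskip\noindent{\sc The first birth} \cite[Theorem 1.1]{Aid}. In the setting of Theorem \ref{thm:main} there is a random variable $Z_\ast\in(0,\infty)$ such that
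\begin{equation}\label{eq:aid}
\lim_{j\to\infty}\mmp\Big\{N_j\Big(\gamma j+\frac{3}{2\theta_\ast}\log j+x\Big)=0\Big\}=\me\exp(-Z_\ast e^{\theta_\ast x}),\quad x\in\mr .
\end{equation}
The moment assumptions of \cite{Aid} hold because $\me\hat N(s)^2<\infty$ for all $s>0$, see Lemma \ref{lem:prw}.

\smallskip\noindent{\sc Ballot estimates.} Let $(R_n)$ be a centered random walk with $R_0=0$ and finite variance, whose step is not concentrated on a shifted lattice. By \cite[Section 3]{Mal}, for $x\geq0$ and $n\geq 0$,
\begin{equation}\label{eq:curved}
\mmp\{R_i\geq-x-\tfrac32\log(i+1)\text{ for all }i\leq n\}\leq C(1+x)(n+1)^{-1/2}.
\end{equation}
By \cite[Theorem 1]{Car} and $\mmp\{R_1>0,\ldots,R_n>0\}\sim cn^{-1/2}$, for fixed $h>0$ and $0<a<K$,
\begin{equation}\label{eq:car}
\liminf_{n\to\infty}\ \inf_{a\sqrt n\leq x\leq K\sqrt n}n\,\mmp\{R_1>0,\ldots,R_n>0,\ R_n\in[x,x+h)\}>0 .
\end{equation}

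\smallskip\noindent{\sc Selberg's functions} \cite{Vaa}. Put $\check f(z):=\int f(x)e^{\ii zx}\dd x$. For each bounded interval $J$ of length $|J|$ and each $D>0$ there are continuous integrable functions $f_\pm$ such that
\begin{equation}\label{eq:selberg}
f_-\leq\1_J\leq f_+,\qquad \check f_\pm(0)=|J|\pm2\pi/D,\qquad \check f_\pm=0\ \text{ outside }[-D,D].
\end{equation}

\smallskip\noindent{\sc Early generations} \cite{IK,IRS}. If $\eta=\xi$ and $\me\xi^2<\infty$, then, for fixed $i$,
\begin{equation}\label{eq:lln}
t^{-i}N_i(t)~\to~1/(i!\,\mm^i)\quad\text{in }L^1,\quad t\to\infty .
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Preparatory results}

Limits are taken along an arbitrary sequence of pairs $(j,t)$, and we pass to subsequences freely. Inequalities are claimed for sufficiently remote terms of the sequence. The positive constants $c$ and $C$ may change from line to line. The letter $J$ always denotes a fixed bounded interval. We write $u_i$ for the ancestor of $u$ in generation $i$, and $\cF_n$ for the $\sigma$-algebra generated by the first $n$ generations.

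If $f$ is continuous and integrable, $\check f$ has compact support and $\hat\rho(s)<\infty$, then Fourier inversion gives, for $\ell>0$ and $x\in\mr$,
\begin{equation}\label{eq:inv}
\ell\int f(\ell(y-x))e^{-s(y-x)}\rho(\dd y)=\frac{e^{sx}}{2\pi}\int\check f(z/\ell)e^{\ii zx}\hat\rho(s+\ii z)\dd z .
\end{equation}

The first lemma is a conditional form of Grigelionis' theorem. All objects in it depend on an index which tends to infinity.

\begin{lemma}\label{lem:poisson}
Let $\Xi=\sum_v\Xi_v$ be a countable sum of point processes which are independent given a $\sigma$-algebra $\mathcal G$, and put $\me':=\me(\,\cdot\,|\mathcal G)$. Let $Z>0$ be $\mathcal G$-measurable with $\log Z$ tight. Assume that, for every $J$,
$$
{\rm(a)}\ \ \me'\Xi(J)-Z|J|\tp0,\qquad {\rm(b)}\ \ \sup_v\me'\Xi_v(J)\tp0,\qquad {\rm(c)}\ \ \sum_v\me'\big[\Xi_v(J);\,\Xi_v(J)\geq2\big]\tp0 .
$$
If $Z'/Z\tp1$, then the image of $\Xi$ under $x\mapsto Z'x$ converges in distribution to $\Pi$.
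\end{lemma}
\begin{proof}
By Slutsky's lemma we may take $Z'=Z$. Let $g\geq0$ be continuous with compact support and put $h:=1-e^{-g}$. By tightness it suffices to work on $\{1/K\leq Z\leq K\}$. Choose $J$ outside which all the functions $g(z\,\cdot)$, $z\in[1/K,K]$, vanish. The variables $1-\exp(-\int g(Zx)\Xi_v(\dd x))$ and $\int h(Zx)\Xi_v(\dd x)$ differ by at most $\Xi_v(J)\1_{\{\Xi_v(J)\geq2\}}$. Hence conditional independence and (a)--(c) give
$$
-\log\me'\exp\Big(-\int g(Zx)\Xi(\dd x)\Big)-\me'\int h(Zx)\Xi(\dd x)\tp0 .
$$
The functions $h(z\,\cdot)$ are equicontinuous. Approximating them by step functions and using (a), we see that the last expectation tends in probability to $\int h(x)\dd x$. Thus the Laplace functionals converge to that of $\Pi$.
\end{proof}

The second lemma exploits the renewal structure. Let $N_j^{(a)}$ be the part of $N_j$ formed by the descendants of the individual born at time $T_a$.

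\begin{lemma}\label{lem:prw}
For a perturbed random walk and complex $p,p'$ with positive real parts,
\begin{equation}\label{eq:cov}
\me\hat N(p)\hat N(p')=\hat U(p+p')\big(\hat G(p+p')+\hat V(p')\,\me e^{-p\eta-p'\xi}+\hat V(p)\,\me e^{-p'\eta-p\xi}\big).
\end{equation}
For each bounded interval $I$ and $j\geq2$,
\begin{equation}\label{eq:pairs}
\me\sum_aN_j^{(a)}(I)\big(N_j^{(a)}(I)-1\big)\leq2V_j(I)\sum_{l=1}^{j-1}\sup_{y\geq0}V_l(I-y).
\end{equation}
\end{lemma}
\begin{proof}
By Minkowski's inequality, $\|\hat N(s)\|_2\leq\sum_{n\geq0}\hat F(2s)^{n/2}<\infty$ for $s>0$. Formula \eqref{eq:cov} follows from $\hat N(p)=e^{-p\eta_1}+e^{-p\xi_1}\hat N'(p)$, where $N'$ is a copy of $N$ independent of $(\xi_1,\eta_1)$.

The mean number of unordered pairs of $j$th generation individuals born in $I$ whose last common ancestor belongs to generation $j-l$ is
$$
\int\me\sum_{a<a'}V_{l-1}(I-x-T_a)V_{l-1}(I-x-T_{a'})\,V_{j-l}(\dd x),
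$$
where $V_0:=\delta_0$. Given $(\xi_i,\eta_i)_{i\leq a}$, the sum of the second factors over $a'>a$ has mean $V_l(I-x-S_a)\leq\sup_{y\geq0}V_l(I-y)$. The remaining expression integrates to $V_j(I)$. Summation over $1\leq l\leq j-1$ proves \eqref{eq:pairs}.
\end{proof}

\subsection{Early and intermediate generations}

\begin{assertion}\label{prop:inter}
Under the assumptions of Theorem \ref{thm:main}, let $j\geq2$ and $t/j\to\infty$. Put
$$
\lambda:=c_j\,\theta e^{\theta t}\hat V(\theta)^j,\qquad c_j:=j^{j-1}e^{-j}/(j-1)!\,.
$$
Then $\lambda\to\infty$, $N_j((t-1,t])/\lambda\to1$ in $L^1$, and $\sum_{|u|=j}\delta_{\lambda(T(u)-t)}\Rightarrow\Pi$.
\end{assertion}
\begin{proof}
We may assume that $j$ is constant or that $j\to\infty$. In the latter case $c_j\sim(2\pi j)^{-1/2}$.

\smallskip\noindent{\sc Step 1. Fourier estimates.} We have $1-\hat F(p)\sim\mm p$ as $p\to0$ in the right half-plane. Also, $\hat F(s+\ii z)\to\hat F(\ii z)$ and $\hat G(s+\ii z)\to\hat G(\ii z)$ as $s\to0+$, uniformly in $z\in\mr$. Together with (C) this yields, for small $s>0$ and all $z\in\mr$,
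\begin{equation}\label{eq:Ubound}
|\hat V(s+\ii z)|\leq|\hat U(s+\ii z)|\leq C(1+|s+\ii z|^{-1}).
\end{equation}
Let $X$ have distribution $\mu_s$ and put $\psi_s(w):=\hat V(s(1+\ii w))/\hat V(s)=\me e^{-\ii wsX}$. As $s\to0+$, $\psi_s(w)\to(1+\ii w)^{-1}$ locally uniformly in the strip $|{\rm Im}\,w|<1$. Thus all moments of $sX$ converge to those of a standard exponential variable. In particular, $-s\kappa'(s)\to1$. Moreover, for small $s$ and real $w$,
\begin{equation}\label{eq:psi}
|\psi_s(w)|\leq(1+cw^2)^{-1/2},\quad|w|\leq1/s .
\end{equation}
This follows from Taylor's formula for small $|w|$, from \eqref{eq:Ubound} for large $|w|$, and from the locally uniform convergence in between.

For $1\leq l\leq j$ put $\theta_l:=\theta(l,t)$. This is the minimizer of $s\mapsto e^{st}\hat V(s)^l$. We have $\theta_l\leq\theta\to0$ and $\theta_lt/l\to1$ uniformly in $l$. Consequently $\lambda\geq(c/\theta)^{j-1}\to\infty$, and
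\begin{equation}\label{eq:small}
K^j\log t=\lambda^{o(1)}\quad\text{for each fixed }K\geq1 .
\end{equation}
Fix $D>0$ and put $\alpha_l:=\lambda^{-1}\sup_{0<s\leq\theta}\int_{1\leq|z|\leq D\lambda}|\hat V(s+\ii z)|^l\dd z$. In the range of integration $|\hat V(s+\ii z)|\leq C|\hat G(\ii z)|+o(1)$. Hence (S) gives $\alpha_l\leq2D(C\eps)^l+C^l\lambda^{-1/2}$ for any fixed $\eps>0$, with $C$ independent of $\eps$. In view of \eqref{eq:small},
\begin{equation}\label{eq:alpha}
\sum_{l=1}^jK^l\alpha_l\to0\quad\text{for each fixed }K\geq1 .
\end{equation}

\smallskip\noindent{\sc Step 2. The conditional mean.} We claim that, both for $\ell=1$ and for $\ell=\lambda$,
\begin{equation}\label{eq:condmean}
(\ell/\lambda)\,\me\big(N_j(t+J/\ell)\,\big|\,\cF_1\big)\to|J|\quad\text{in }L^1 .
\end{equation}
The measure $\me(N_j|\cF_1)$ has transform $\hat N\hat V^{j-1}$. By \eqref{eq:selberg}, \eqref{eq:inv} and $\theta\to0$, it suffices to show that, for $f=f_\pm$ and any $D$,
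\begin{equation}\label{eq:integral}
\frac{e^{\theta t}}{2\pi\lambda}\int\check f(z/\ell)e^{\ii zt}\hat N(\theta+\ii z)\hat V(\theta+\ii z)^{j-1}\dd z\to\check f(0)\quad\text{in }L^1 .
\end{equation}

Consider first the range $|z|\geq1$. Put $g(z):=\lambda^{-1}e^{\theta t}|\hat V(\theta+\ii z)|^{j-1}\1_{\{1\leq|z|\leq D\lambda\}}$. Then $\|g\|_1\leq e^{2j}\alpha_{j-1}\to0$ and $\|g\|_\infty\leq C^j/\lambda$. By \eqref{eq:cov} and \eqref{eq:Ubound}, the contribution of this range has second absolute moment at most
$$
C\iint g(z)g(z')\Big(1+\frac1{|2\theta+\ii(z-z')|}\Big)\dd z\,\dd z'\leq C\|g\|_1^2+C\|g\|_1\|g\|_\infty\log t .
$$
This tends to zero by \eqref{eq:small}.

After the substitution $z=\theta w$, the contribution of $|z|\leq1$ becomes
$$
\frac1{2\pi c_j}\int_{|w|\leq1/\theta}\check f(\theta w/\ell)e^{\ii\theta tw}\,\Psi(w)\psi_\theta(w)^{j-1}\dd w,\qquad\Psi(w):=\frac{\hat N(\theta(1+\ii w))}{\hat V(\theta)} .
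$$
Formula \eqref{eq:cov} shows that $\me|\Psi(w)|^2\to(1+w^2)^{-1}$ locally uniformly. Since $\me\Psi=\psi_\theta$, it follows that $\Psi(w)\to(1+\ii w)^{-1}$ in $L^2$, locally uniformly in $w$. By \eqref{eq:cov} and \eqref{eq:Ubound}, $\me|\Psi(w)|^2\leq C/(1+|w|)$ for $|w|\leq1/\theta$. Thus the mean modulus of the integrand is at most $C(1+|w|)^{-1/2}(1+cw^2)^{-(j-1)/2}$. If $j$ is constant, dominated convergence gives the limit
$$
\frac{\check f(0)}{2\pi c_j}\int e^{\ii jw}(1+\ii w)^{-j}\dd w=\check f(0),
$$
because $c_j$ is the value at $j$ of the gamma density with shape $j$. If $j\to\infty$, substitute $w=v/\sqrt j$. The mean of $\mu_\theta$ is exactly $t/j$, so $e^{\ii\theta tw}\psi_\theta(w)^{j-1}\to e^{-v^2/2}$. The mean modulus of the integrand is at most $C/(1+v^2)$, and the limit is again $\check f(0)$. This proves \eqref{eq:integral}.

\smallskip\noindent{\sc Step 3. Relatives are rarely born together.} We claim that
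\begin{equation}\label{eq:relatives}
\sum_{l=1}^{j-1}\sup_{x\leq t}V_l(x+J/\lambda)\to0 .
\end{equation}
Formula \eqref{eq:inv} with $f=f_+$ and $s=\theta_l$ bounds the $l$th term by
$$
Ce^{2l}\alpha_l+C\lambda^{-1}e^{\theta_lt}\int_{|z|\leq1}|\hat V(\theta_l+\ii z)|^l\dd z .
$$
The first summands are handled by \eqref{eq:alpha}. For $l=1$ the second summand is $O(\lambda^{-1}\log t)$ by \eqref{eq:Ubound}. For $l\geq2$, by \eqref{eq:psi} and the minimizing property of $\theta_l$, it is at most
$$
C\lambda^{-1}e^{\theta_lt}\hat V(\theta_l)^l\,\theta_ll^{-1/2}\leq C\lambda^{-1}e^{\theta t}\hat V(\theta)^l\,\theta j^{-1/2}\leq C\hat V(\theta)^{l-j}.
$$
Since $\hat V(\theta)\to\infty$, \eqref{eq:relatives} follows.

\smallskip\noindent{\sc Step 4. Conclusion.} Apply Lemma \ref{lem:poisson} with $\mathcal G=\cF_1$ and $Z=1$ to the images of the $N_j^{(a)}$ under $x\mapsto\lambda(x-t)$. Condition (a) is \eqref{eq:condmean}, (b) follows from \eqref{eq:relatives}, and (c) follows from \eqref{eq:pairs}, \eqref{eq:condmean} and \eqref{eq:relatives}. Finally, cover $I=(t-1,t]$ by $\lceil\lambda\rceil$ intervals of length $1/\lambda$. The same three formulas give $\me\,{\rm Var}(N_j(I)|\cF_1)\leq V_j(I)(1+o(\lambda))=o(\lambda^2)$. Together with \eqref{eq:condmean} for $\ell=1$, this shows that $N_j(I)/\lambda\to1$ in $L^1$.
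\end{proof}

\subsection{Late generations and the proof of Theorem \ref{thm:brw}}\label{sec:late}

The assumptions of Theorem \ref{thm:brw} are in force here and in the appendix. Since $\omega/j\to d(\vartheta)$, we have $d(\vartheta)\geq0$. If $d(\vartheta)=0$, then $\vartheta\neq0$, for $d(0)=\kappa(0)>0$ whenever it is defined. It suffices to treat two cases.

\smallskip\noindent{\sc Case A}: $\omega/\sqrt j\to\infty$. Define $s$ by $-\kappa'(s)=t/j$, so that $s\to\vartheta$. Then $jd(s)\sim\omega$. This is clear if $d(\vartheta)>0$, and otherwise
$$
d(s)=\int_s^\vartheta r\kappa''(r)\dd r\sim\vartheta(\kappa'(\vartheta)-\kappa'(s))=(\vartheta t+j\kappa(\vartheta))/j .
$$

\noindent{\sc Case B}: $\limsup\omega/\sqrt j<C_0<\infty$. Then $d(\vartheta)=0$, and we put $s:=\vartheta$.

\smallskip
In both cases set
$$
d:=d(s),\qquad y:=st+j\kappa(s),\qquad q:=\omega j^{-3/2},\qquad b:=qe^y .
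$$
In Case A we have $y=jd$, and in Case B we have $y=\omega+\frac32\log j$. Hence $\log b\sim\omega$. The number $b$ will turn out to be the order of the birth rate. Put
$$
Y(u):=sT(u)+|u|\kappa(s),\qquad M_n:=\sum_{|u|=n}e^{-Y(u)}\delta_{T(u)} .
$$
Let $(X_n)$ be a random walk with $X_0=0$ and step distribution $\mu_s$. Put $R_n:=sX_n+n\kappa(s)$, so that $\me R_1=d$, and $\tau_x:=\inf\{n:x+R_n<0\}$. We use without further mention the many-to-one formula
$$
\me\sum_{|u|=n}e^{-Y(u)}g(T(u_1),\ldots,T(u_n))=\me g(X_1,\ldots,X_n).
$$

The plan is to condition on a generation $j-k$, where $k$ is large but $o(\omega)$. We never need the exact asymptotics of the birth rate. An upper bound for $M_{j-k}$ and a matching lower bound for $N_j$ are enough.

\begin{lemma}\label{lem:upper}
Let $n=j-k$ with $0\leq k=o(\omega)$. For each $\eps>0$ there are events $\mathcal E$ with $\mmp(\mathcal E)\geq1-\eps$ and a constant $C_\eps$ such that
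$$
\me\big[M_n(t+[x,x+1]);\,\mathcal E\big]\leq C_\eps\,q\,(1+|x|/\omega),\quad x\in\mr .
$$
\end{lemma}
\begin{proof}
{\sc Case A.} Let $\mathcal E:=\{Y(u)\geq-A\text{ for all }|u|\leq n\}$. Doob's inequality for the martingale $(M_i(\mr))$ gives $\mmp(\mathcal E)\geq1-e^{-A}$. Apply \eqref{eq:tau} to the first half of the walk and \eqref{eq:conc} to the second. This bounds the expectation by $C(1+A)(d+n^{-1/2})n^{-1/2}\leq C(1+A)q$.

{\sc Case B.} As in \cite{Mal}, put $h_i:=\frac32\log\frac{n+1}{n+1-i}$ and $\mathcal E:=\{Y(u)\geq h_{|u|}-A\text{ for all }|u|\leq n\}$. Since $h_i\geq0$ and $h_{i-l}\geq h_i-\frac32\log(l+1)$, estimate \eqref{eq:three} gives, for $i\leq n$ and $w\geq0$,
\begin{equation}\label{eq:bent}
\mmp\{R_l\geq h_l-A\text{ for }l\leq i,\ R_i-h_i+A\in[w,w+1]\}\leq C(1+A)(1+w)(i+1)^{-3/2}.
\end{equation}
Count the individuals who are the first in their line to violate the constraint. As $h_i-h_{i-1}<2$,
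$$
\mmp(\mathcal E^c)\leq C(1+A)\sum_{i=1}^ne^{h_i-A}i^{-3/2}\sum_{w=0}^\infty(1+w)\mmp\{R_1<2-w\}\leq C(1+A)e^{-A}.
$$
Here we used $e^{h_i}i^{-3/2}=(1/i+1/(n+1-i))^{3/2}$. If $X_n\in t+[x,x+1]$, then $R_n$ lies in an interval of length $|\vartheta|$ and $R_n-h_n\leq\omega+C(1+k+|x|)$. The assertion now follows from \eqref{eq:bent} with $i=n$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\lim_{\eps\to0+}\limsup\mmp\{N_j((t-1,t])<\eps b\}=0$.
\end{lemma}
\begin{proof}
We use a two-level barrier, as in \cite{AS}. Put $B:=3\log j$ in Case A and $B:=\frac32\log j$ in Case B. Let $n:=\lfloor j/2\rfloor$, and set $h_i:=0$ for $i\leq n$ and $h_i:=B$ for $i>n$. Define
$$
\Sigma:=\sum_{|u|=j}e^{-Y(u)}\1_{\{T(u)\in(t-1,t],\ Y(u_i)\geq h_i\text{ for all }i\leq j\}} .
$$

\noindent{\sc Step 1.} We show that $\me\Sigma\geq cq$.

In Case A the walk $\bar X_i:=X_i-it/j$ is centered and $R_i=s\bar X_i+id$. Wald's identity and \eqref{eq:tau} give $\me[\bar X_n^2;\tau_0>n]\leq C\,\me(\tau_0\wedge n)\leq Cdj$. Since $\mmp\{\tau_0>n\}\geq cd$, for a large fixed $K$ we obtain
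$$
\mmp\{\tau_0>n,\ |\bar X_n|\leq K\sqrt j\}\geq cd/2 .
$$
Condition on such a beginning. By \eqref{eq:llt} with $\ell=1$, the event $\{\bar X_j\in(-1,0]\}$ has probability at least $cj^{-1/2}$. If in addition $R_i<B$ for some $i>n$, then $|\bar X_i|\geq c\omega$. This forces a centered partial sum of modulus at least $c\omega/2$, either in the third quarter of the steps read forwards or in the fourth quarter read backwards. Apply Kolmogorov's inequality to that quarter and \eqref{eq:conc} to the other. The resulting probability is at most $Cj\omega^{-2}j^{-1/2}=o(j^{-1/2})$. Hence $\me\Sigma\geq cdj^{-1/2}\geq cq$.

In Case B put $x:=\omega-|\vartheta|$. The condition $X_j\in(t-1,t]$ means that $R_j\in I$, where $I\subset[B+x,B+x+2|\vartheta|]$ is an interval of length $|\vartheta|$. The walk $R_i':=R_{j-i}-R_j$, $i\leq n':=j-n$, is distributed as $-R$ and is independent of $(R_i)_{i\leq n}$. By \eqref{eq:reverse}, with probability at least $c\omega/\sqrt j$ we have $x+R'_i\geq0$ for all $i\leq n'$ and $x+R'_{n'}\in[a\sqrt{n'},K\sqrt{n'}]$. Given such a path, \eqref{eq:car} shows that $\{\tau_0>n,\ R_n\in I+R'_{n'}\}$ has probability at least $c/j$. On the intersection, $R_j\in I$ and $R_{j-i}\geq B+x+R_i'\geq B$ for $i\leq n'$. Again $\me\Sigma\geq cq$.

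\smallskip\noindent{\sc Step 2.} We show that $\me\Sigma^2\leq Cq^2$. Let $\pi_i(x)$ be the probability that the walk started from $X_i=x$ obeys the constraints at times $i,\ldots,j$ and ends in $(t-1,t]$. Put $r:=sx+i\kappa(s)$. Then
$$
\pi_i(x)\leq C(1+|r|)q,\quad i\leq4j/5,
$$
by \eqref{eq:tau} and \eqref{eq:conc} in Case A, and by \eqref{eq:three} in Case B. In Case B, \eqref{eq:three} also gives
$$
\pi_i(x)\leq C(1+|r-B|)\,\omega\,(j-i+1)^{-3/2},\quad i>n .
$$
The diagonal terms of $\Sigma^2$ contribute at most $Ce^{-y}\pi_0(0)\leq Cq^2/b$. Let $\sigma_i$ be the contribution of the pairs whose last common ancestor is in generation $i$. Apply the bounds for $\pi_{i+1}$ to the two children of that ancestor, and use $\me(\sum_{|u|=1}(1+|Y(u)|)e^{-Y(u)})^2\leq C$. By \eqref{eq:green},
$$
\sum_{i\leq3j/4}\sigma_i\leq Cq^2\sum_{i\geq0}\me\big[(1+R_i)^2e^{-R_i};\tau_0>i\big]\leq Cq^2 .
$$
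Now let $3j/4<i<j$. In Case A the bound $\pi_{i+1}\leq1$ gives $\sigma_i\leq Ce^{-B}=Cj^{-3}$, and $j^{-2}\leq q^2$. In Case B,
$$
\sigma_i\leq\frac{C\omega^2}{(j-i)^3}\,\me\big[(1+R_i-B)^2e^{-R_i};\,R_l\geq h_l\text{ for }l\leq i\big]\leq\frac{C\omega^2e^{-B}j^{-3/2}}{(j-i)^3}=\frac{Cq^2}{(j-i)^3}.
$$
The second inequality follows from \eqref{eq:three} on splitting the range of $R_i-B$ into unit intervals. In both cases the sum over $i$ is $O(q^2)$.

\smallskip\noindent{\sc Step 3.} Since $N_j((t-1,t])\geq ce^y\Sigma$, the Paley--Zygmund inequality yields
$$
\liminf\mmp\{N_j((t-1,t])\geq c_0b\}>c_0 .
$$
Here $c_0>0$ depends only on the law of $N$, on $\vartheta$ and on $C_0$. Fix $g\in\mn$ and $L>0$. Any sequence $(j-g,t-x_j)$ with $|x_j|\leq L$ falls under the same case as $(j,t)$, and its value of $y$ differs by $O(1)$. In Case A this is because $y=\min_r(rt+j\kappa(r))$, with the minimizers tending to $\vartheta$. So there is $\eps=\eps(g,L)>0$ such that, eventually, $\mmp\{N_{j-g}((t-1,t]-x)\geq\eps b\}\geq c_0$ for all $|x|\leq L$. By the branching property,
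$$
\limsup\mmp\{N_j((t-1,t])<\eps b\}\leq\me(1-c_0)^{N_g([-L,L])}.
$$
As $N_g(\mr)\to\infty$ a.s., the right-hand side can be made arbitrarily small.
\end{proof}

We now choose $k$. Put $\varphi_s(z):=\me e^{-\ii zX_1}$. Since $\mu_s\to\mu_\vartheta$ in total variation, $\varphi_s\to\varphi_\vartheta$ uniformly on $\mr$. In particular, $|\varphi_s(z)|\leq\varrho<1$ for $|z|\geq1$. Let $k=\lceil\alpha\log b\rceil$ with $\alpha>0$ fixed. Splitting according to whether $|\varphi_s|\leq e^{-9/\alpha}$ and using (S), we get
\begin{equation}\label{eq:k}
\sqrt k\int_{1\leq|z|\leq b^2}|\varphi_s(z)|^{k/3}\dd z\leq\sqrt k\,\big(2b^{-1}+\varrho^{k/3}b^{o(1)}\big)\to0 .
\end{equation}
Letting $\alpha\to0$ slowly enough, we fix $k\to\infty$ with $k=o(\log b)=o(\omega)$ for which the left-hand side of \eqref{eq:k} still tends to zero. Then the local limit theorem \eqref{eq:llt} applies with $\ell\in\{1,b\}$ and any number of steps between $k/3$ and $k$. It follows that
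\begin{equation}\label{eq:envelope}
\ell\,\mmp\{X_k\in x+J/\ell\}\leq C\chi(x),\qquad\chi(x):=k^{-1/2}\big(1+|x-\me X_k|/\sqrt k\big)^{-4}.
\end{equation}
Indeed, if $\Delta:=|x-\me X_k|\geq\sqrt k$, one half of the walk must deviate from its mean by at least $\Delta/3$. This has probability at most $Ck^2\Delta^{-4}$, and the other half contributes the factor $C/(\ell\sqrt k)$.

The next lemma says that the clusters seen at the tip break up on the scale $1/b$.

\begin{lemma}\label{lem:clusters}
Put $I:=x+J/b$ and $\Gamma:=e^{sx+k\kappa(s)}/(b\sqrt k)$. Then, uniformly in $x\in\mr$,
$$
\me\big[N_k(I);\,N_k(I)\geq2\big]=o(\Gamma).
$$
\end{lemma}
\begin{proof}
Put $\bar y:=sx+k\kappa(s)$. By \eqref{eq:llt} for $k-1$ steps,
\begin{equation}\label{eq:Vk}
V_{k-1}(I-z)\leq C\Gamma e^{-sz},\quad z\in\mr .
\end{equation}
Fix $K>0$. On $\{N_k(I)\geq2\}$ we divide the individuals $u$ with $|u|=k$ and $T(u)\in I$ into three classes.

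\emph{Class 1: $u$ has a sister in $I$.} By \eqref{eq:Vk}, the mean size of this class is at most
$$
C\Gamma\,\me\sum_ae^{-sT_a}\1_{\{|T_a-T_{a'}|\leq|J|/b\text{ for some }a'\neq a\}} .
$$
This is $o(\Gamma)$ by dominated convergence, because $N$ is simple and locally finite.

\emph{Class 2: $Y(u)-Y(u_{k-l})>Kl$ for some $1\leq l\leq k$.} The mean size is at most
$$
Ce^{\bar y}\,\mmp\{X_k\in I,\ R_k-R_{k-l}>Kl\text{ for some }l\}.
$$
Split the steps into two halves. On the last event, one of the halves, read backwards from its end, has a partial average exceeding $K$. By the maximal inequality for averages, this has probability at most $\me|R_1|/K$. The other half contributes the factor $C/(b\sqrt k)$. So the mean size is at most $C\Gamma/K$.

\emph{Class 3: all other $u$.} There is $u'\neq u$ in $I$ whose last common ancestor $w$ with $u$ lies in a generation $k-l$ with $2\leq l\leq k$, and $\bar y-Y(w)\leq Kl+1$. Put $Q_l:=\sup_z\mmp\{X_l\in z+J/b\}$. For a child of such a $w$ with displacement $T_{a'}$, the mean number of $k$th generation descendants in $I$ is
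$$
V_{l-1}(I-T(w)-T_{a'})\leq Ce^{Kl}Q_{l-1}e^{-sT_{a'}} .
$$
Use this bound for the line of $u'$, drop the restriction on $w$, and integrate over $T(w)$. By \eqref{eq:Vk}, the mean number of pairs $(u,u')$ with a given $l$ is at most
$$
Ce^{Kl}Q_{l-1}\,\me\sum_{a,a'}V_{k-1}(I-T_a)e^{-sT_{a'}}\leq Ce^{Kl}Q_{l-1}\,\Gamma\,\me\hat N(s)^2 .
$$
By \eqref{eq:selberg}, \eqref{eq:inv} and (S), $Q_l\leq Cb^{-1}\int_{-b}^b|\varphi_s(z)|^l\dd z\leq C(\eps^l+b^{-1/2})$ for any fixed $\eps>0$, with $C$ independent of $\eps$. Since $k=o(\log b)$, we get $\sum_{l=2}^ke^{Kl}Q_{l-1}\to0$. Thus Class 3 has mean size $o(\Gamma)$. It remains to let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brw}]
Put $n:=j-k$ and $\cM(g):=q^{-1}\int g(t-x)M_n(\dd x)$. We first show that $\cM(\chi)$ is tight and that
\begin{equation}\label{eq:neglig}
|g|\leq C\chi\ \text{ and }\ \sup|g|=o(k^{-1/2})\quad\text{imply}\quad\cM(g)\tp0 .
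\end{equation}
Suppose that $|g|\leq C\chi$ and $\sup|g|\leq\delta k^{-1/2}$. Then $|g(x)|\leq C\delta^{1/4}k^{-1/2}(1+|x-\me X_k|/\sqrt k)^{-3}$. Since $k=o(\omega)$, we also have $1+|x|/\omega\leq C(1+|x-\me X_k|/\sqrt k)$. Summing the bound of Lemma \ref{lem:upper} over unit intervals gives $\me[\cM(|g|);\mathcal E]\leq CC_\eps\delta^{1/4}$. Both claims follow.

Let $p_k$ be the normal density with the mean and variance of $X_k$. As $p_k\leq C\chi$, the positive variables $Z:=\cM(p_k)$ are tight. For $|v|=n$ put $x_v:=t-T(v)$ and note that
\begin{equation}\label{eq:weight}
e^{sx_v+k\kappa(s)}=e^{y-Y(v)}=bq^{-1}e^{-Y(v)} .
\end{equation}
Call $v$ \emph{near} if $|x_v-\me X_k|\leq k$, and \emph{far} otherwise. For near $v$ the quantity \eqref{eq:weight} is at most $e^{Ck}$. By \eqref{eq:neglig},
\begin{equation}\label{eq:far}
\cM\big(\chi\1_{\{|\,\cdot\,-\me X_k|>k\}}\big)\tp0 .
\end{equation}

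\smallskip\noindent{\sc Intervals of fixed length.} By \eqref{eq:weight}, $\me(N_j(t+J)|\cF_n)=b\cM(g)$, where
$$
g(x):=\me[e^{s(X_k-x)};X_k-x\in J].
$$
Relations \eqref{eq:llt} and \eqref{eq:envelope} with $\ell=1$, together with \eqref{eq:neglig}, show that $\cM(g)-Z\int_Je^{\vartheta z}\dd z\tp0$. By \eqref{eq:far}, the far individuals contribute $o(b)$ in probability, both to the conditional mean and to $N_j(t+J)$.

To treat the near ones, observe that $N_k(x+J)\leq Ce^{sx+k\kappa(s)}M_k(\mr)$. Minkowski's inequality, applied conditionally in each generation, gives $\me M_k(\mr)^2\leq(\me M_1(\mr)^2)^k$. Also, $\chi(x_v)\geq ck^{-5/2}$ for near $v$. Hence the conditional variance of their contribution is at most $e^{Ck}b\,\cM(\chi)$, which is $o(b^2)$ in probability. We conclude that
\begin{equation}\label{eq:macro}
b^{-1}N_j(t+J)-Z\int_Je^{\vartheta z}\dd z\tp0 .
\end{equation}
In particular, $\Lambda_j(t)/b-Z\tp0$. By Lemma \ref{lem:lower}, $\log Z$ is tight and $\Lambda_j(t)/(bZ)\tp1$.

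\smallskip\noindent{\sc Intervals of length of order $1/b$.} Let $\Xi_v$ consist of the points $b(T(u)-t)$, where $u$ runs over the $j$th generation descendants of $v$. We check the conditions of Lemma \ref{lem:poisson} with $\mathcal G=\cF_n$. Uniformly in $v$,
$$
\me'\Xi_v(J)=(1+o(1))\,q^{-1}e^{-Y(v)}\,b\,\mmp\{X_k\in x_v+J/b\}.
$$
Condition (a) follows from \eqref{eq:llt} and \eqref{eq:envelope} with $\ell=b$, and \eqref{eq:neglig}. For (b), note that $\me'\Xi_v(J)\leq e^{Ck}/b\to0$ for near $v$, while the sum over far $v$ tends to zero by \eqref{eq:far}. The sum in (c) equals $\cM(g)$ with
$$
g(x):=b\,e^{-sx-k\kappa(s)}\,\me\big[N_k(x+J/b);\,N_k(x+J/b)\geq2\big].
$$
We have $g\leq C\chi$ by \eqref{eq:envelope} and $\sup g=o(k^{-1/2})$ by Lemma \ref{lem:clusters}, so \eqref{eq:neglig} applies. Lemma \ref{lem:poisson} with $Z'=\Lambda_j(t)/b$ completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:spacings}}

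\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We may assume that $t/j$ has a limit in $[\gamma,\infty]$. If the limit is infinite, then $\theta\to0$ and all assertions follow from Proposition \ref{prop:inter}.

Otherwise $j\to\infty$ and $\theta\to\vartheta\in(0,\theta_\ast]$, and we check the assumptions of Theorem \ref{thm:brw}. If $\vartheta<\theta_\ast$, then $\omega\sim jd(\vartheta)\to\infty$. If $\vartheta=\theta_\ast$, then $\omega\to\infty$ is \eqref{eq:range}. The second moments are finite by Lemma \ref{lem:prw}. The process $N$ is simple because, for $a<a'$, the variable $\eta_{a'}$ has no atoms and is independent of $T_a-S_{a'-1}$. Next,
\begin{equation}\label{eq:tilt}
|\hat V(\vartheta+\ii z)|\leq\frac{|\hat G(\vartheta+\ii z)|}{1-|\hat F(\vartheta+\ii z)|}.
\end{equation}
Condition (C) fails for $F$ exactly when $e^{\ii(z_n\xi-c_n)}\to1$ in probability for some $z_n\to\infty$ and real $c_n$. It is therefore preserved under an equivalent change of measure, so $\limsup_{|z|\to\infty}|\hat F(\vartheta+\ii z)|<\hat F(\vartheta)$. By \eqref{eq:tilt}, $\mu_\vartheta$ satisfies (C).

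To verify (S), write $\hat G(\vartheta+\ii z)=\me\hat G(\ii(z+\zeta))$, where $\zeta$ is a Cauchy variable with scale $\vartheta$. Choose $A$ with $\mmp\{|\zeta|>A\}<\eps$. If $|\hat G(\vartheta+\ii z)|>3\eps$, then $\mmp\{|\zeta|\leq A,\ |\hat G(\ii(z+\zeta))|>\eps\}\geq\eps$. By Fubini's theorem, the set of such $z\in[-L,L]$ has measure at most $\eps^{-1}$ times that of $\{|z|\leq L+A:|\hat G(\ii z)|>\eps\}$. By \eqref{eq:tilt}, $\mu_\vartheta$ satisfies (S). Theorem \ref{thm:brw} now gives \eqref{eq:poisson}.

(b) Along some sequence $t\to\infty$ the left-hand side of \eqref{eq:range} is bounded above. Then $j\to\infty$, and $\liminf\mmp\{N_j(t)=0\}>0$ by \eqref{eq:aid}. On this event the rescaled process has no points in $(-\infty,0]$, whatever the normalization. This is incompatible with convergence to $\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spacings}]
The first assertion follows from \eqref{eq:poisson} by the continuous mapping theorem. For the second, we note that
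\begin{equation}\label{eq:ratio}
e^{\theta(t-t')}\Lambda_j(t')/\Lambda_j(t)\tp1\quad\text{for deterministic }t'\in[t-1,t].
\end{equation}
In the late generations this follows from \eqref{eq:macro} and monotonicity in $J$. If $j=o(t)$, it follows from Proposition \ref{prop:inter}, because $\theta\sim j/t$ and the derivative in $t$ of $\min_r(rt+j\kappa(r))$ is $\theta\to0$.

The map $\Phi(x):=\Lambda_j(t)\int_t^xe^{\theta(z-t)}\dd z$ takes $(t-1,t]$ onto $(-n,0]$. For fixed $v\in(0,1)$ the point $t':=\Phi^{-1}(-nv)$ is deterministic. By Theorem \ref{thm:main} for $(j,t')$ and \eqref{eq:ratio}, the points $\Phi(T(u))+nv$ converge to $\Pi$. Let $A_L(v)$ be the number of these points which lie in $(0,L]$ and are followed by a gap of length at most $h$. With $p:=1-e^{-h}$, the proportion in question is at least
$$
\int_{L/n}^1\frac{A_L(v)}L\,\dd v\geq p-\frac Ln-\int_0^1\Big(p-\frac{A_L(v)}L\Big)_+\dd v\quad\text{on }\{n\geq L\}.
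$$
By bounded convergence and the law of large numbers for $\Pi$, the mean of the last integral vanishes as $t\to\infty$ and then $L\to\infty$. So the proportion is at least $p-o(1)$ in probability. The same argument shows that the proportion of gaps longer than $h$ is at least $1-p-o(1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:arith} and Corollary \ref{cor:atoms}}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Now $V=U-\delta_0$ and $V_i=\sum_{n\geq i}\binom{n-1}{i-1}F^{\ast n}$. Since $\me|S_n-n\mm|^{2p}=O(n^p)$ for all $p\in\mn$, the indices with $|n\mm-t|>t^{3/4}$ contribute less than any power of $1/t$ to $V_i([t-1,t+1])$. Hence, for fixed $i$ and $p$, uniformly over intervals $I\subset[t-1,t+1]$,
\begin{equation}\label{eq:ViV}
V_i(I)=(1+o(1))\frac{(t/\mm)^{i-1}}{(i-1)!}V(I)+O(t^{-p}).
\end{equation}

\smallskip\noindent{\sc Step 1. {\rm(B)} implies {\rm(P)}.} By monotonicity, (B) holds locally uniformly in $h>0$. Thus, for fixed $\eps\in(0,1)$,
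$$
\mm\lambda(t)\,V(x+J/\lambda(t))\to|J|\quad\text{uniformly in }x\in[\eps t,t].
$$
Put $I:=t+J/\lambda(t)$. By \eqref{eq:ViV}, $V_j(I)\to|J|$. We use Lemma \ref{lem:poisson} with $\mathcal G=\cF_{j-1}$ and $Z=1$, grouping the births by mothers. In the sum $\me'N_j(I)=\sum_{|v|=j-1}V(I-T(v))$, the terms with $T(v)\leq(1-\eps)t$ are uniformly small. By \eqref{eq:lln}, their sum tends to $(1-\eps)^{j-1}|J|$ in $L^1$. The sum of the other terms therefore has mean at most $j\eps|J|+o(1)$. This proves (a) and (b). If a mother has two or more children in $I$, then at least half of them are followed by a step of length at most $|I|$. That step is independent of the child's birth time. So the sum in (c) has mean at most $2V_j(I)\mmp\{\xi\leq|I|\}\to0$.

\smallskip\noindent{\sc Step 2. {\rm(P)} implies {\rm(B)}.} Fatou's lemma and \eqref{eq:ViV} give, for every $J$,
\begin{equation}\label{eq:fatou}
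\liminf_{t\to\infty}t^{j-1}V(t+t^{1-j}J)\geq|J|/\mm .
\end{equation}
We have to exclude rare intervals of excessive mass. Fix $h>0$ and $\eps\in(0,1)$, and put
$$
\delta:=ht^{1-j},\qquad v_\delta(x):=\frac{V([x-\delta,x+\delta])}{2\delta},\qquad\mathcal K(t):=\sup_{1\leq x\leq t}x^{j-1}V([x,x+x^{1-j}]).
$$
By the elementary renewal theorem, the integrals of $v_\delta$ over $[-1,t/2]$ and $[t/2,t+1]$ both equal $t/(2\mm)+o(t)$. By \eqref{eq:fatou} and monotonicity, $v_\delta\geq1/\mm-o(1)$ uniformly on $[at,t]$ for each $a>0$. Therefore
$$
\int_{-1}^{t/2}(v_\delta(x)-1/\mm)_+\dd x=o(t).
$$
Also, $v_\delta\leq C\mathcal K(t+2)$ on $[t/2,t+1]$. The same statements hold for $v_{\eps\delta}$. With $I:=[t-(1-\eps)\delta,t+(1-\eps)\delta]$, splitting the integral at $t/2$ gives
$$
\frac{V_2(I)}{2\delta}\leq\int v_\delta(x)v_{\eps\delta}(t-x)\dd x\leq\frac t{\mm^2}+o(t)(1+\mathcal K(t+2)).
$$
By \eqref{eq:ViV} with $i=2$,
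\begin{equation}\label{eq:boot}
V(I)/(2\delta)\leq1/\mm+o(1)(1+\mathcal K(t+2)).
\end{equation}
The choice $h=2$, $\eps=1/2$ shows that $\mathcal K(t)\leq C+\mathcal K(t+2)/2$ for all $t\geq1$. Since $\mathcal K(t)=O(t^{j-1})$, iterating this inequality proves that $\mathcal K$ is bounded. As $h$ and $\eps$ are arbitrary, \eqref{eq:boot} now gives
$$
\limsup_{t\to\infty}t^{j-1}V(t+t^{1-j}[-h,h])\leq2h/\mm .
$$
Together with \eqref{eq:fatou} for $[-h,0]$ and $(0,h]$, this is (B).

\smallskip\noindent{\sc Step 3. {\rm(B)} holds if $(j-1)\beta<1$.} Here $F$ is nonlattice. Choose $\beta'>\beta$ and $a>j-1$ with $a\beta'<1$, and put $L:=t^a$. Let $f$ be an even probability density of the Schwartz class with $\check f=0$ outside $[-1,1]$, and put $f_L(x):=Lf(Lx)$. Then
$$
\int(f_L-f)(y-x)U(\dd y)=\frac1{2\pi}\int_{-L}^Le^{\ii zx}\,\frac{\check f(z/L)-\check f(z)}{1-\hat F(\ii z)}\,\dd z .
$$
To see this, apply \eqref{eq:inv} to $\sum_nr^nF^{\ast n}$ and let $r\uparrow1$, using $|1-r\hat F|\geq|1-\hat F|/2$. The fraction is smooth and compactly supported, because its numerator vanishes at the simple zero $z=0$ of the denominator. Since $|1-\hat F(\ii z)|\geq cL^{-\beta'}$ for $1\leq|z|\leq L$, its $p$th derivative is $O(L^{\beta'(p+1)})$. After $p$ integrations by parts the right-hand side is $O(t^{-p}L^{1+\beta'(p+1)})$ for $|x-t|\leq1$. This tends to zero if $p$ is large. By the key renewal theorem for $f$,
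$$
\int f_L(y-x)U(\dd y)\to1/\mm\quad\text{uniformly in }|x-t|\leq1 .
$$
Let $\delta=ht^{1-j}$. Then $L\delta$ grows like a positive power of $t$, and $U$ is bounded on unit intervals. So the last relation remains true if $f_L$ is set to zero outside $[-\eps\delta,\eps\delta]$, and the truncated kernel has mass tending to one. Integrate over $x\in(t-\eps\delta,t+\delta+\eps\delta]$ and over $x\in(t+\eps\delta,t+\delta-\eps\delta]$. This places all limit points of $U((t,t+\delta])/\delta$ between $(1-2\eps)/\mm$ and $(1+2\eps)/\mm$.

\smallskip\noindent{\sc Step 4. The obstruction.} Suppose that $|1-\hat F(\ii z)|\leq Cs$ along a sequence $z\to\infty$, where $s:=z^{-1/(j-1)}$. Then $|1-\hat F(s+\ii z)|\leq(C+\mm)s$, that is, $s|\hat U(s+\ii z)|\geq c$. Assume that (B) holds. Divide $(\eps/s,1/(\eps s)]$ into equal cells of length asymptotic to $\eps/z=\eps s^{j-1}$. By (B), the $U$-measure of each cell is $(1+o(1))/\mm$ times its length, uniformly over the cells. On a cell, $e^{-(s+\ii z)x}$ is constant up to a relative error $O(\eps)$. The rest of the half-line contributes $O(\eps)+o(1)$ to $s\hat U(s+\ii z)$. Hence
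$$
s\Big|\hat U(s+\ii z)-\frac1{\mm(s+\ii z)}\Big|\leq C\eps+o(1).
$$
As $\eps$ is arbitrary, $s\hat U(s+\ii z)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atoms}]
Write $\|\cdot\|$ for the distance to $\mathbb Z$, and put $p_i:=\mmp\{\xi=a_i\}$. By Dirichlet's theorem, $\max_i\|na_i/a_1\|\leq n^{-1/(r-1)}$ for infinitely many $n\in\mn$. For such $n$ let $\eps_i=O(n^{-1/(r-1)})$ be congruent to $2\pi na_i/a_1$ modulo $2\pi$, and put $z:=2\pi n/a_1-\mm^{-1}\sum_ip_i\eps_i$. The linear term in the expansion of $\sum_ip_ie^{\ii za_i}$ around $1$ then vanishes, so $|1-\me e^{\ii z\xi}|=O(z^{-2/(r-1)})$. If $2j>r$, then $1/(j-1)\leq2/(r-1)$, and (P) fails by Theorem \ref{thm:arith}.

For the converse, suppose that
$$
\max_i\|na_i/a_1\|\geq c_\eps n^{-1/(r-1)-\eps}\quad\text{for all }n\in\mn\text{ and }\eps>0 .
$$
This holds for almost all $(a_1,\ldots,a_r)$ by the Borel--Cantelli lemma. Schmidt's theorem \cite{Sch} asserts that it holds for algebraic numbers which are linearly independent over $\mathbb Q$. Taking for $n$ the integer nearest to $za_1/(2\pi)$, we obtain, for large $z$,
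$$
|1-\me e^{\ii z\xi}|\geq\sum_ip_i(1-\cos za_i)\geq c\max_i\|za_i/(2\pi)\|^2\geq c\max_i\|na_i/a_1\|^2\geq cz^{-2/(r-1)-2\eps}.
$$
Thus $\beta\leq2/(r-1)$, and $2j\leq r$ implies $(j-1)\beta<1$.
\end{proof}

\section{Appendix}

We prove the estimates for the walks $(X_n)$ and $(R_n)$ of Section \ref{sec:late}. The methods are standard, but we need uniformity in $s$. Throughout, $s$ is close to $\vartheta$ and $d=d(s)\geq0$. All moments of $X_1$ are then bounded, and its variance is bounded away from zero. Let $p_n$ be the normal density with the mean and variance of $X_n$.

\begin{lemma}
For all $n\geq0$,
\begin{equation}\label{eq:conc}
\sup_x\mmp\{X_n\in[x,x+1]\}\leq C(n+1)^{-1/2}.
\end{equation}
Let $n\to\infty$, $s\to\vartheta$ and $\ell\geq1$, and assume that $\sqrt n\int_{1\leq|z|\leq D\ell}|\varphi_s(z)|^n\dd z\to0$ for each $D$, which is automatic for $\ell=1$. Then
\begin{equation}\label{eq:llt}
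\sup_x\big|\ell\,\mmp\{X_n\in x+J/\ell\}-|J|\,p_n(x)\big|=o(n^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:inv},
$$
\ell\,\me f_\pm(\ell(X_n-x))=\frac1{2\pi}\int\check f_\pm(z/\ell)e^{\ii zx}\varphi_s(z)^n\dd z .
$$
For $|z|\leq1$ we have $|\varphi_s(z)|\leq e^{-cz^2}$. With $D=\ell=1$ this gives \eqref{eq:conc}. In general the range $|z|\geq1$ contributes $o(n^{-1/2})$ by assumption. In the range $|z|\leq1$, substitute $z=v/\sqrt n$ and use Taylor's formula and dominated convergence. The result is $\check f_\pm(0)p_n(x)+o(n^{-1/2})$, uniformly in $x$. Letting $D\to\infty$ in \eqref{eq:selberg} proves \eqref{eq:llt}.
\end{proof}

\begin{lemma}
For $x\geq0$ and $n\geq1$,
\begin{equation}\label{eq:tau}
n\,\mmp\{\tau_x>n\}\leq\me(\tau_x\wedge n)\leq C(1+x)(dn+\sqrt n),\qquad\mmp\{\tau_0=\infty\}\geq cd .
\end{equation}
Furthermore,
\begin{equation}\label{eq:green}
\sum_{i\geq0}\me[e^{-R_i/2};\tau_0>i]\leq C .
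\end{equation}
\end{lemma}
\begin{proof}
We use the following identities from \cite[Chapter XII.7]{Fel}, where $0<r<1$:
$$
\sum_{n\geq0}r^n\mmp\{\tau_0>n\}=\exp\sum_{n\geq1}\frac{r^n}n\mmp\{R_n\geq0\},\qquad\mmp\{\tau_0=\infty\}=\exp\Big(-\sum_{n\geq1}\frac{\mmp\{R_n<0\}}n\Big).
$$
For $d>0$, Chebyshev's inequality gives $\mmp\{R_n<0\}\leq C/(nd^2)$. If $d(\vartheta)>0$, this proves the lower bound in \eqref{eq:tau}, and the upper bound is trivial.

Let $d(\vartheta)=0$. The variance of $R_1$ is then bounded away from zero, and the Berry--Esseen inequality gives $|\mmp\{R_n\geq0\}-1/2|\leq C(d\sqrt n+n^{-1/2})$. For $d>0$, splitting the second series at $d^{-2}$ bounds it by $\log(1/d)+C$. Thus $\mmp\{\tau_0=\infty\}\geq cd$. The first identity with $r=1-1/n$ gives $n\mmp\{\tau_0>n\}\leq C\sqrt n$ for $2\leq n\leq d^{-2}$. By monotonicity, $\mmp\{\tau_0>n\}\leq C(d+n^{-1/2})$ for all $n$, which proves \eqref{eq:tau} for $x=0$.

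The time $\tau_x$ is the sum of the durations of the first $\nu$ strict descending ladder steps, where $\nu$ is the first index at which their total height exceeds $x$. A step of infinite duration is given infinite height. Since $\mmp\{R_1<-c\}\geq c$, we have $\me\nu\leq C(1+x)$. Wald's identity yields $\me(\tau_x\wedge n)\leq\me\nu\,\me(\tau_0\wedge n)$, and \eqref{eq:tau} follows.

By duality, the sum in \eqref{eq:green} equals $1/(1-\me e^{-\zeta/2})$, where $\zeta$ is the first weak ascending ladder height. It is bounded because $\mmp\{\zeta\geq c\}\geq\mmp\{R_1\geq c\}\geq c$.
\end{proof}

\begin{lemma}
Consider Case B. For $n\geq0$, $x,w\geq0$ and any interval $I$ of unit length,
\begin{multline}\label{eq:three}
\mmp\big\{R_n\in I,\ R_i\geq-x\text{ and }R_{n-i}\geq R_n-w-\tfrac32\log(i+1)\text{ for all }i\leq n/3\big\}\\ \leq C(1+x)(1+w)(n+1)^{-3/2}.
\end{multline}
There are constants $0<a<K$ such that, for $1\leq x\leq2C_0\sqrt n$,
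\begin{equation}\label{eq:reverse}
\mmp\big\{x-R_i\geq0\text{ for all }i\leq n,\ x-R_n\in[a\sqrt n,K\sqrt n]\big\}\geq cx/\sqrt n .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:three}, apply \eqref{eq:curved} to the first third of the walk and to the reversed last third. Conditionally on these two parts, apply \eqref{eq:conc} to the middle part.

For \eqref{eq:reverse}, let $\tau$ be the first time at which $x-R_i<0$, and put $\zeta:=(x-R_n)\1_{\{\tau>n\}}$. The proof of \eqref{eq:tau} applies equally to $-R$. Together with optional stopping it gives
$$
\me\zeta\geq x,\qquad\mmp\{\zeta>0\}\leq Cx/\sqrt n,\qquad\me\zeta^2\leq x^2+C\,\me(\tau\wedge n)\leq Cx\sqrt n .
$$
Hence $\me[\zeta;\zeta<a\sqrt n]\leq Cax$ and $\me[\zeta;\zeta>K\sqrt n]\leq Cx/K$. For small $a$ and large $K$ we obtain $K\sqrt n\,\mmp\{a\sqrt n\leq\zeta\leq K\sqrt n\}\geq x/2$.
\end{proof}

\end{document}
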